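\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\newtheorem*{rems}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xad}{\mathcal{X}_{\mathrm{ad}}}
\newcommand{\Xch}{\mathcal{X}_{\mathrm{ch}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
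\newcommand{\bv}{\mathbf{v}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pfin}{\psi_{p\text{-}\mathrm{fin}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title{Bianchi $p$-adic $L$-functions from the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Williams attached a $p$-adic $L$-function to every cuspidal Bianchi eigenform of small slope, by way of a control theorem for overconvergent modular symbols. We give short proofs of both results, for every weight, every imaginary quadratic field and every prime. The $p$-adic analysis reduces to one fixed point argument for bounded equivariant functions on a set. An adelic choice of this set gives the control theorem. The set of charts on a ray class group gives the existence, admissibility and uniqueness of the $p$-adic $L$-function. The interpolation formula comes from a single unfolding.
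\end{abstract}

\section*{Introduction}
A $p$-adic $L$-function assembles the critical values of the twists of a complex $L$-function into one distribution, and it is in this form that these values enter Iwasawa theory. For a small slope modular form over $\Q$ there are two standard constructions. The first, due to Amice--V\'elu and Vishik (\cite{AV75}, \cite{Vis76}), extends a functional on locally polynomial functions. The second, due to Pollack and Stevens \cite{PS11}, lifts a classical modular symbol to an overconvergent one. In \cite{Wil17}, Chris Williams carried out the second construction over an imaginary quadratic field $K$. Here we reprove his results by a shorter route, on which the two constructions become cases of one statement.

Fix a prime $p$, a weight $k\geq 0$ and a level $\fn$ divisible by $p$. Let $e$ be the ramification index of $p$ in $K$. A tuple $\lambda=(\lambda_\fp)_{\fp|p}$ has \emph{small slope} if $v(\lambda_\fp)<(k+1)/e$ for all $\fp|p$, where $v(p)=1$. A superscript $\lambda$ denotes the subspace on which every $U_\fp$ acts as $\lambda_\fp$. In Corollary \ref{control} we prove:

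\begin{introthm}[Williams' Control Theorem]
If $\lambda$ has small slope, then specialisation from overconvergent to classical Bianchi modular symbols is an isomorphism
\[
\Big(\bigoplus_{i=1}^h\Symb_{\Gamma_i}(\D_{k,k})\Big)^{\lambda}\xrightarrow{\ \sim\ }\Big(\bigoplus_{i=1}^h\Symb_{\Gamma_i}(V_{k,k}^*)\Big)^{\lambda}.
\]
\end{introthm}

Our main goal is \cite[Theorem 7.4]{Wil17}, which we prove in the following form (see Theorem \ref{main}).

\begin{introthm}[Williams]
Let $\Phi$ be a cuspidal Bianchi eigenform of weight $(k,k)$ and level $\Omega_1(\fn)$ whose $U_\fp$-eigenvalues $\lambda_\fp$ have small slope. There is a unique $(v(\lambda_\fp))_{\fp|p}$-admissible locally analytic distribution $\mu_p$ on $\Cl(K,p^\infty)$ satisfying $\mu_p(\pfin)=A(\psi)\Lambda(\Phi,\psi)$ for all Grossencharacters $\psi$ of conductor $\ff|p^\infty$ and infinity type $0\leq(q,r)\leq(k,k)$, where
\begin{equation}\label{A}
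A(\psi)=\frac{(-1)^{k+q+r}Dw\,\tau(\psi^{-1})}{2\lambda_\ff}\prod_{\fp|p,\ \fp\nmid\ff}\Big(1-\frac{1}{\lambda_\fp\psi(\fp)}\Big).
\end{equation}
\end{introthm}

Formula \eqref{A} corrects the arXiv text of \cite{Wil17} in two places. First, the product is missing there. It is empty when every prime above $p$ divides $\ff$, which is the case computed there, and later restatements such as \cite{BW21} include such factors. Second, our Gauss sum is formed with $e^{-2\pi i\Tr}$ instead of $e^{2\pi i\Tr}$, which changes it by $(-1)^{q+r}$. This sign comes from the Whittaker function, so in Lemma \ref{fourier} we derive the relevant factor instead of quoting it.

The idea is as follows. Viewed adelically, a modular symbol is invariant under $\GL(K)$ and equivariant for a compact group $J$ at $p$. Lifting it while keeping the first symmetry is a global problem. Lifting it while keeping only the second is trivial, because $J$ acts freely, and the second symmetry is all that is needed to define $U_\fp$. We therefore work with bounded equivariant functions on an arbitrary set on which $J$ acts freely. Taking one variable at a time, $\lambda_\fp^{-1}U_\fp$ is a contraction on the lifts of an eigenfunction, so there is exactly one eigenlift (Theorem \ref{lifting}). Being unique, it inherits every other symmetry, and this is the control theorem. Moreover, an admissible distribution is the same thing as a bounded eigenfunction on a set of charts (Proposition \ref{dictionary}), so the same theorem constructs $\mu_p$ and shows that it is unique.

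Apart from basic algebraic number theory, we quote only classical facts that are also used in \cite{Wil17}: the Fourier expansion and rapid decay of a cusp form, the analytic continuation of its $L$-function, the closedness of its Eichler--Shimura--Harder differential, strong approximation, and the finite generation of Bianchi groups. No result of \cite{Wil17} and no extension theorem for distributions is assumed.

\medskip\noindent\textbf{Comparison with earlier work:}
The estimate \eqref{estimate} underlies Stevens' control theorem. Iterating $U_p$ on an arbitrary lift is Matthew Greenberg's idea \cite{Gre07}; see also \cite{Tri06}, \cite{PP09} and \cite{BP21}. Williams follows Greenberg, using filtrations and finite approximation modules. He then gives further arguments for split primes, non-principal primes, local analyticity and admissibility, and refers to \cite{Loe14} for uniqueness. Barrera Salazar and Williams \cite{BW19} treat all number fields, using slope decompositions of compactly supported cohomology and automorphic cycles. Lifting one variable at a time is taken from these two papers. Loeffler \cite{Loe14} gives a direct construction in weight $(0,0)$, using Banach bases for spaces of functions of finite order. The proof below needs none of these filtrations, decompositions or bases, and it does not depend on how $p$ splits.

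Theorem \ref{lifting} is close in spirit to Emerton's comparison of unitary completions \cite[Proposition 2.5]{Eme05} and its extension by Kidwell \cite{Kid}, which take the Amice--V\'elu--Vishik theorem as an input. Adelic cochains are familiar from the work of Ash--Stevens and Hansen \cite{Han17}. The unfolding in Section \ref{secintegral} is the usual one of \cite{JL70}, and its local integrals are of the kind used by Spie\ss\ \cite{Spi14} and Deppe \cite{Dep16}. Our contribution is the formulation on an arbitrary set, which allows one argument to do all of the $p$-adic work.

\section{Bianchi Modular Forms}
This section fixes conventions and contains all of the complex analysis. Its aim is the integral formula of Proposition \ref{integral}.

\begin{notn}
The field $K\subset\C$ has discriminant $-D$, class number $h$ and $w$ units, and $\delta=\sqrt{-D}$ generates its different. Write $\A$ and $\A_f$ for its adeles and finite adeles, $|\cdot|_f$ for the norm on $\A_f^\times$, and $|\cdot|$ for the usual absolute value on $\C$. Let $e_K$ be the character of $\A/K$ equal to $e^{2\pi i(z+\bar z)}$ on $\C$. We abbreviate $[a,b]=\smat ab01$.

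Put $K_p=K\otimes\Q_p$ and $\cO_p=\cO_K\otimes\Z_p$. Fix an isomorphism $\C\cong\C_p$. The inclusion of $K$ and its conjugate extend to $\sigma_1,\sigma_2:K_p\to\C_p$. Each $\sigma_j$ factors through the completion at a prime $\fp_j|p$, and $\fp_1=\fp_2$ is allowed.

A \emph{generator} of an ideal $\fm|p^\infty$ means a generator $m$ of $\fm\cO_p$, and we put $\lambda_\fm=\prod_\fp\lambda_\fp^{\ord_\fp\fm}$. A \emph{modulus} is an ideal $\fm|p^\infty$ divisible by $p^2$. Let $\widehat\cO^\times_\fm$ be the group of elements of $\widehat\cO_K^\times$ congruent to $1$ modulo $\fm$, and put $\Cl(K,\fm)=K^\times\backslash\A_f^\times/\widehat\cO^\times_\fm$. If $\varepsilon\neq1$ is a unit of $\cO_K$, then $\varepsilon-1$ has norm at most $4$. Hence every modulus satisfies
\begin{equation}\label{nounits}
K^\times\cap\widehat\cO^\times_\fm=1.
\end{equation}
\end{notn}

\subsection{Definitions}
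As in \cite{BW19}, let $\Omega=\Omega_1(\fn)$ be the group of matrices in $\GL(\widehat\cO_K)$ with bottom row congruent to $(0,1)$ modulo $\fn$. (This is the group that has the decomposition into $h$ components used in \cite{Wil17}.)

\begin{defn}
A \emph{cusp form of weight $(k,k)$ and level $\Omega$} is a cuspidal automorphic form $\Phi$ on $\GL(K)\backslash\GL(\A)/\Omega$, with values in the homogeneous polynomials of degree $2k+2$ in $\bv=\binom XY$, such that
\[
\Phi(gzu)(\bv)=|z|^{-2k}\Phi(g)(u\bv)\qquad(z\in\C^\times,\ u\in\SU),
\]
and on which the two Casimir operators act as they do on $\mathrm{Sym}^k\otimes\overline{\mathrm{Sym}^k}$. Its components $\Phi_n$ are defined by
\[
\Phi=\sum_{|n|\leq k+1}\binom{2k+2}{k+1+n}\Phi_n\,X^{k+1-n}Y^{k+1+n}.
\]
\end{defn}

Such a form decays rapidly at every cusp. For $t>0$, $y\in\A_f^\times$ and $x\in\A$, its middle component has the expansion
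\begin{equation}\label{middle}
\Phi_0([ty,x])=t^2|y|_f\sum_{\alpha\in K^\times}c(\alpha\delta y)K_0(4\pi|\alpha|t)\,e_K(\alpha x)
\end{equation}
(see \cite[\S6]{Hid94}). Here $c$ is a function on fractional ideals, supported on integral ones, and $K_n=K_{-n}$ is the modified Bessel function.

For $\fp|p$ with generator $m$, put $U_\fp\Phi(g)=\sum_{b\in\cO_p/m}\Phi(g[m,b])$. From now on we assume that $U_\fp\Phi=\lambda_\fp\Phi$ with $\lambda_\fp\neq0$ for all $\fp|p$; no other Hecke operator is needed. Summing \eqref{middle} over $b$ gives the usual relation
\begin{equation}\label{hecke}
c(\fp\fa)=\lambda_\fp\,c(\fa)\qquad\text{for every integral ideal }\fa.
\end{equation}

\subsection{$L$-functions}
Let $\psi$ be a Grossencharacter of conductor $\ff|p^\infty$ and infinity type $(q,r)$, so that $\psi_\infty(z)=z^q\bar z^r$. We call $\psi$ \emph{critical} if $0\leq q,r\leq k$. The series
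\[
L(\Phi,\psi,s)=\sum_{(\fa,\ff)=1}c(\fa)\psi(\fa)N(\fa)^{-s}
\]
converges absolutely for large $\mathrm{Re}(s)$ and extends to an entire function (\cite{Wei71}, \cite[\S11]{JL70}). For critical $\psi$, put
\[
\Lambda(\Phi,\psi)=\frac{q!\,r!}{(2\pi i)^{q+r+2}}L(\Phi,\psi,1).
\]
The Gauss sum is
\begin{equation}\label{gauss}
\tau(\psi^{-1})=\sum_a\psi(a\ff)^{-1}\psi_\infty(a/\delta)^{-1}e^{-2\pi i\Tr(a/\delta)}
=\psi_\infty(\delta)\prod_{\fp|\ff}\sum_x\psi_\fp(x)e_K(x/\delta),
\end{equation}
where $a$ and $x$ run over non-zero representatives of the generators of the modules $\ff^{-1}/\cO_K$ and $\ff^{-1}\cO_\fp/\cO_\fp$. The two expressions agree by the Chinese remainder theorem, since $\psi$ is trivial on $K^\times$ and $e_K$ is trivial on $K$.

\subsection{The Differential of a Cusp Form}
Let $V_{k,k}$ be the space of polynomials $P(x_1,x_2)$ of degree at most $k$ in each variable. Homogenising, we also view $P$ as a form $P(\bv_1,\bv_2)$ of degree $k$ in each of two column vectors. Then $\GL(K_p)$, and in particular $\GL(K)$, acts on the right by $(P|\gamma)(\bv_1,\bv_2)=P(\sigma_1(\gamma)\bv_1,\sigma_2(\gamma)\bv_2)$.

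Normalise the $\SL$-invariant pairing on forms of degree $2k+2$ by $\langle\Phi,X^{k+1+n}Y^{k+1-n}\rangle=(-1)^n\Phi_n$. Put $\bv'=\binom{Y}{-X}$, so that $(u\bv)'=\bar u\bv'$ for $u\in\SU$. Let $\theta$ be the Hermitian part of the matrix of $1$-forms $g_\infty^{-1}dg_\infty$ on $\GL(\C)$. For $g\in\GL(\A_f)$, set
\[
\omega(g,P)=\big\langle\Phi(g_\infty g),\ P(g_\infty\bv,\bar g_\infty\bv')\det(\theta\bv,\bv)\big\rangle .
\]
This is invariant under right translation by $\C^\times\SU$, and it vanishes along the orbits of that group, where $\theta$ is scalar. It is therefore a $1$-form on $\mathcal H_3=\GL(\C)/\C^\times\SU$. The left invariance of $\Phi$ gives
\begin{equation}\label{equivariance}
\gamma^*\omega(\gamma g,P)=\omega(g,P|\gamma)\qquad(\gamma\in\GL(K)).
\end{equation}
The formula spells out the Clebsch--Gordan map, which is unique up to a scalar, so $\omega$ is the usual Eichler--Shimura--Harder differential. We use the classical fact that \emph{$\omega(g,P)$ is closed} (\cite[\S3]{Hid94}, \cite[\S5]{Gha99}; this is a case of \cite[II.3.1]{BoW00}). By rapid decay, its integrals along geodesics between cusps converge and satisfy $\int_a^b+\int_b^c=\int_a^c$.

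Take $g_\infty=[t,z]$ as coordinates on $\mathcal H_3$, and expand $P=\sum P_{q,r}(z)(x_1-z)^q(x_2-\bar z)^r$. Then
\begin{align*}
P(g_\infty\bv,\bar g_\infty\bv')&=\sum_{q,r}(-1)^{k-r}P_{q,r}(z)\,t^{q+r}X^{k+q-r}Y^{k-q+r},\\
\det(\theta\bv,\bv)&=t^{-1}\big(XY\,dt+\tfrac12Y^2dz-\tfrac12X^2d\bar z\big),
\end{align*}
and so
\begin{equation}\label{coordinates}
\omega(g,P)=\sum_{q,r}(-1)^{k+q}P_{q,r}(z)\,t^{q+r-1}\big(\Phi_{q-r}\,dt-\tfrac12\Phi_{q-r-1}\,dz+\tfrac12\Phi_{q-r+1}\,d\bar z\big).
\end{equation}

\begin{lem}\label{fourier}
The expansion of $\Phi_n$ is obtained from \eqref{middle} by replacing $K_0$ with $(i\alpha/|\alpha|)^{-n}K_n$.
\end{lem}
\begin{proof}
Let $0\leq n\leq k$. Apply $d\omega=0$ to $P=(x_1-a)^n$ and to $P=(x_2-\bar a)^n$, and read off at $z=a$ the coefficients of $dt\wedge d\bar z$ and $dt\wedge dz$ respectively. As $a$ is arbitrary, we get
\[
\partial_t(t^{n-1}\Phi_{n+1})=2t^{n-1}\partial_{\bar z}\Phi_n,\qquad
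\partial_t(t^{n-1}\Phi_{-n-1})=-2t^{n-1}\partial_z\Phi_{-n}.
\]
If $t^2W_n(t)$ is the coefficient of $e_K(\alpha x)$ in $\Phi_n([ty,x])$, these equations say that
\[
(t^{n+1}W_{n+1})'=4\pi i\bar\alpha\,t^{n+1}W_n,\qquad (t^{n+1}W_{-n-1})'=-4\pi i\alpha\,t^{n+1}W_{-n}.
\]
Together with rapid decay as $t\to\infty$, they determine every $W_n$ from $W_0$. The stated functions satisfy them, because $(t^{n+1}K_{n+1}(t))'=-t^{n+1}K_n(t)$.
\end{proof}

\subsection{An Integral Formula}\label{secintegral}
For $y\in\A_f^\times$ and a generator $m$ of a modulus, let $g_{y,m}\in\GL(\A_f)$ be the product of $[y,0]$ and the element $[m,1]$ of $\GL(K_p)$. Thus $g_{y,m}=[ym,y_p]$, where the idele $m$ is $1$ away from $p$ and the adele $y_p$ is $0$ away from $p$.

\begin{prop}\label{integral}
Let $\psi$ be critical, of conductor $\ff$ and infinity type $(q,r)$. Let $m$ generate a modulus $\fm$ divisible by $\ff$, and let $y$ run over representatives of $\Cl(K,\fm)$. Then
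\[
\frac{2w}{\lambda_\fm}\sum_y\psi(y)\int_\infty^0\omega(g_{y,m},x_1^qx_2^r)=A(\psi)\Lambda(\Phi,\psi).
\]
\end{prop}
\begin{proof}
By \eqref{coordinates}, the left side is $2w(-1)^{k+q+1}I(0)$, where
\[
I(s)=\lambda_\fm^{-1}\sum_y\psi(y)|y|_f^s\int_0^\infty t^{q+r+2s}\,\Phi_{q-r}([tym,y_p])\,\frac{dt}t .
\]
This function is entire, by rapid decay at $0$ and $\infty$. For large $\mathrm{Re}(s)$ we insert Lemma \ref{fourier} and integrate term by term, using
\[
\int_0^\infty t^{j}K_n(2at)\,\frac{dt}t=\tfrac14a^{-j}\,\Gamma\Big(\frac{j+n}2\Big)\Gamma\Big(\frac{j-n}2\Big).
\]
The archimedean part of the term indexed by $\alpha$ is then
\[
G(s)\,\alpha^{-q}\bar\alpha^{-r}|\alpha|^{-2-2s},\qquad\text{where}\quad G(s)=\frac{i^{r-q}\,\Gamma(q+1+s)\Gamma(r+1+s)}{4(2\pi)^{q+r+2+2s}}.
\]
The factor following $G(s)$ is the value of $\psi|\cdot|_f^{1+s}$ at the finite idele $\alpha$. By \eqref{nounits}, the idele $x=\alpha\delta y$ runs exactly once over $\A_f^\times/\widehat\cO_\fm^\times$. Hence
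\[
I(s)=G(s)\psi_\infty(\delta)D^{1+s}\sum_{x\in\A_f^\times/\widehat\cO_\fm^\times}\psi(x)|x|_f^s\;\lambda_\fm^{-1}c(xm)\;e_K(x_p/\delta)\;|xm|_f .
\]
By \eqref{hecke}, the sum is a product of a part away from $p$ and one factor for each $\fp|p$. The part away from $p$ is the series $L(\Phi,\psi,1+s)$ restricted to ideals prime to $p$. Give $\cO_\fp$ additive volume $1$, so that $x(1+\fm\cO_\fp)$ has volume $|xm|_\fp$. The factor at $\fp$ is then
\[
I_\fp(s)=\int_{\fm^{-1}\cO_\fp}\psi_\fp(x)\,|x|_\fp^s\,\lambda_\fp^{\ord_\fp x}\,e_K(x/\delta)\,dx .
\]
We split it into the shells $\ord_\fp x=j$, noting that $e_K(x/\delta)$ is trivial on $\cO_\fp$ but not on $\fp^{-1}\cO_\fp$. Put $N=N(\fp)$.

Suppose that $\fp\nmid\ff$, and put $T=\lambda_\fp\psi(\fp)N^{-s}$. The shells with $j<-1$ contribute nothing, and
\[
I_\fp(s)=-T^{-1}+(1-N^{-1})\sum_{j\geq0}(T/N)^j=\frac{1-T^{-1}}{1-T/N}.
\]
By \eqref{hecke}, the denominator restores the Euler factor of $L(\Phi,\psi,1+s)$ at $\fp$.

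Suppose that $n=\ord_\fp\ff>0$. A shell with $j<-n$ contributes nothing, as we see by translating $x$ by $\fp^{-1}\cO_\fp$. Neither does a shell with $j>-n$, as we see by multiplying $x$ by units congruent to $1$ modulo $\fp^{n-1}$. Thus $I_\fp(s)$ is $\lambda_\fp^{-n}N^{ns}$ times the sum at $\fp$ in \eqref{gauss}.

Continuing analytically to $s=0$, we find that
\[
I(0)=G(0)\,D\,\tau(\psi^{-1})\,\lambda_\ff^{-1}\,L(\Phi,\psi,1)\prod_{\fp|p,\ \fp\nmid\ff}\big(1-\lambda_\fp^{-1}\psi(\fp)^{-1}\big).
\]
The result follows, since $(-1)^{q+1}G(0)=\frac14(-1)^{q+r}q!\,r!\,(2\pi i)^{-q-r-2}$.
\end{proof}

\section{Bianchi Modular Symbols}
We now define the coefficient modules and the Hecke operators, on an arbitrary set. We then describe classical and overconvergent symbols in these terms and attach a symbol to $\Phi$.

\subsection{Distributions}
Let $L\subseteq\C_p$ be a complete subfield containing the images of $\sigma_1,\sigma_2$ and the $\lambda_\fp$. Let $\fc\subseteq p\cO_p$ be an ideal; we will need $\fc=\fn\cO_p$ and $\fc=0$. Define a monoid and a group by
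\[
\Sigma=\left\{\smat abcd\in M_2(\cO_p)\cap\GL(K_p):(c,d)\equiv(0,1)\bmod\fc\right\},\qquad J=\Sigma\cap\GL(\cO_p).
\]
Writing $a_j=\sigma_j(a)$ and so on, $\Sigma$ acts on the right of the Tate algebra $\cA_2=L\langle x_1,x_2\rangle$ by
\[
(f|\gamma)(x_1,x_2)=(c_1x_1+d_1)^k(c_2x_2+d_2)^kf\Big(\frac{a_1x_1+b_1}{c_1x_1+d_1},\frac{a_2x_2+b_2}{c_2x_2+d_2}\Big).
\]
This action does not increase the Gauss norm. It preserves the subspace $\cA_1$ of series of degree at most $k$ in $x_2$, and the subspace $\cA_0=V_{k,k}$.

Let $\D_j$ be the continuous dual of $\cA_j$, with the left action $(\gamma\mu)(f)=\mu(f|\gamma)$. An element of $\D_j$ is an arbitrary bounded family of values on the monomials of $\cA_j$, and its norm is their supremum. The group $J$ acts by isometries. Restriction gives equivariant maps
\[
\D_{k,k}:=\D_2\longrightarrow\D_1\longrightarrow\D_0=V_{k,k}^*,
\]
whose composite is the \emph{specialisation map} $\rho$.

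\subsection{Hecke Operators}
\begin{defn}
Let $\cX$ be a set with a right action of $\Sigma$, and let $M$ be one of the $\D_j$. Write $B(\cX,M)$ for the Banach space, under the supremum norm, of bounded functions $\Psi:\cX\to M$ such that $\Psi(\xi u)=u^{-1}\Psi(\xi)$ for all $u\in J$.
\end{defn}

Let $m$ generate an ideal $\fm|p^\infty$, and let $\Sigma_\fm$ be the set of $\gamma\in\Sigma$ whose determinant generates $\fm$. For $\gamma=\smat abcd\in\Sigma_\fm$, the matrix $[m,b']^{-1}\gamma$ has unit determinant, bottom row $(c,d)$ and top row $m^{-1}(a-b'c,\,b-b'd)$. It lies in $J$ exactly when $b'\equiv b/d\bmod m$. So the matrices $[m,b]$ with $b\in\cO_p/m$ represent $\Sigma_\fm/J$, and we define
\[
(U_\fm\Psi)(\xi)=\sum_{\gamma\in\Sigma_\fm/J}\gamma\,\Psi(\xi\gamma)=\sum_{b\in\cO_p/m}[m,b]\,\Psi(\xi[m,b]).
\]
The first expression shows that $U_\fm$ is independent of choices and preserves $B(\cX,M)$, as $J\Sigma_\fm=\Sigma_\fm$. The second shows that $U_\fm U_{\fm'}=U_{\fm\fm'}$, as $[m,b][m',b']=[mm',b+mb']$. In particular, the $U_\fp$ commute.

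\subsection{Classical and Overconvergent Symbols}
Take $\fc=\fn\cO_p$, so that $\Omega=J\times\Omega^p$, and let $\Xad=\GL(\A_f)/\Omega^p$. The group $J$ acts freely on the right of $\Xad$. The left action of $\GL(K)$ commutes with $\Sigma$, so it induces an action on $B(\Xad,M)$ that commutes with the $U_\fp$. Let $\Delta_0=\mathrm{Div}^0(\mathbb P^1(K))$.

\begin{defn}
For a subgroup $H\leq\GL(K)$, put $\mathcal S_H(M)=\Hom_H(\Delta_0,B(\Xad,M))$.
\end{defn}

To recover the usual description, suppose that $H\supseteq\SL(K)$ and $K^\times=\cO_K^\times\det H$. Choose ideles $y_1,\dots,y_h$, trivial at the primes dividing $\fn$, whose ideals $\fa_i$ represent the class group. Put $g_i=[y_i,0]$ and $\Gamma_i=H\cap g_i\Omega g_i^{-1}$, and let $\Symb_{\Gamma_i}(M)=\Hom_{\Gamma_i}(\Delta_0,M)$.

\begin{lem}\label{components}
Evaluation at the $g_i$ is an isomorphism $\mathcal S_H(M)\cong\bigoplus_i\Symb_{\Gamma_i}(M)$. Moreover, dropping boundedness from the definition of $B(\Xad,M)$ does not change $\mathcal S_H(M)$.
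\end{lem}
\begin{proof}
Strong approximation gives $\GL(\A_f)=\bigsqcup_iHg_i\Omega$. If boundedness is dropped, evaluation is therefore bijective, with inverse given by $\Psi(E)(\gamma g_iu)=u_p^{-1}\phi_i(\gamma^{-1}E)$. It remains to see that each $\phi_i$ is bounded on $\Delta_0$. The group $\Gamma_i$ is commensurable with $\SL(\cO_K)$, so it is finitely generated \cite{Swa71} and has finitely many orbits of cusps. Thus $\Delta_0$ is generated over $\Z[\Gamma_i]$ by finitely many divisors $\{\gamma\infty\}-\{\infty\}$ and $\{a\}-\{\infty\}$. Since $\Gamma_i$ acts on $M$ by isometries, the ultrametric inequality bounds $\phi_i$.
\end{proof}

Under this isomorphism, if $\fp\fa_i=\alpha\fa_j$ with $\alpha\in\det H$, then
\[
(U_\fp\phi)_i(E)=\sum_{b\in\fa_i/\fp\fa_i}[\alpha,b]\,\phi_j([\alpha,b]^{-1}E).
\]
Replacing matrices by their adjugates and $(x_1,x_2)$ by $(-x_1,-x_2)$ turns our formulas into the right actions of \cite{Wil17}. The groups $\Gamma_i\subset\SL(K)$ used there arise when $\det H$ is a complement to $\cO_K^\times$ in $K^\times$; the complement also fixes the choice of the generators $\alpha$. Taking $H=\GL(K)$ gives the full arithmetic groups.

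\subsection{Construction}
Take $L=\C_p\cong\C$. The \emph{modular symbol of $\Phi$} is defined by
\begin{equation}\label{symbol}
\phi_\Phi(\{b\}-\{a\})(g)(P)=2w\int_a^b\omega(g,P|g_p^{-1}).
\end{equation}
It is $\GL(K)$-equivariant by \eqref{equivariance}. It satisfies $\phi_\Phi(E)(gu)=u_p^{-1}\phi_\Phi(E)(g)$ for $u\in\Omega$, because $\Phi$ has level $\Omega$. By Lemma \ref{components} it is bounded. Finally, $U_\fp$ replaces the integrand by $\sum_b\omega(g[m,b],P|g_p^{-1})=\lambda_\fp\,\omega(g,P|g_p^{-1})$, where $m$ generates $\fp$. Hence
\[
\phi_\Phi\in\mathcal S_{\GL(K)}(V_{k,k}^*)^\lambda .
\]

\section{A Lifting Theorem}
The following is the only place where the slope condition is used.

\begin{thm}\label{lifting}
Let $\cX$ be a right $\Sigma$-set on which $J$ acts freely, and let $\lambda$ have small slope. Then
\[
\rho:B(\cX,\D_{k,k})^\lambda\longrightarrow B(\cX,V_{k,k}^*)^\lambda
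\]
is an isomorphism.
\end{thm}
\begin{proof}
It suffices to show, for $j=1,2$, that each $\phi\in B(\cX,\D_{j-1})^\lambda$ has exactly one lift to $B(\cX,\D_j)^\lambda$. Put $\fp=\fp_j$, with generator $m$.

Suppose that $\mu\in\D_j$ restricts to zero in $\D_{j-1}$. Then $\mu$ kills every monomial of $\cA_j$ of degree at most $k$ in $x_j$. For a monomial $f\in\cA_j$ and $b\in\cO_p$, the polynomial $f|[m,b]=f(m_1x_1+b_1,m_2x_2+b_2)$ has integral coefficients, and those in degree greater than $k$ in $x_j$ are divisible by $m_j^{k+1}$. As $v(m_j)=1/e$, we get
\begin{equation}\label{estimate}
\|[m,b]\mu\|\leq p^{-(k+1)/e}\|\mu\|.
\end{equation}

Let $S$ be the set of all lifts of $\phi$ to $B(\cX,\D_j)$. It is closed, and so complete. It is also non-empty: choose a point $\xi$ in each $J$-orbit, extend $\phi(\xi)$ by zero on the new monomials, and extend along the orbit by equivariance, which is possible because $J$ acts freely.

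Since $\phi$ is an eigenfunction, $\lambda_\fp^{-1}U_\fp$ maps $S$ to itself. Applying \eqref{estimate} to the values of the difference of two lifts shows that it is a contraction, with constant $p^{v(\lambda_\fp)-(k+1)/e}<1$. It therefore has a unique fixed point $\Psi$. If $\mathfrak q$ is another prime above $p$, then $\lambda_{\mathfrak q}^{-1}U_{\mathfrak q}$ also preserves $S$ and commutes with the contraction, so it fixes $\Psi$.
\end{proof}

\begin{cor}[The Control Theorem]\label{control}
If $\lambda$ has small slope, then specialisation
\[
\rho:\bigoplus_{i=1}^h\Symb_{\Gamma_i}(\D_{k,k})\longrightarrow\bigoplus_{i=1}^h\Symb_{\Gamma_i}(V_{k,k}^*)
\]
is an isomorphism on the simultaneous eigenspaces $\{U_\fp=\lambda_\fp:\fp|p\}$.
\end{cor}
\begin{proof}
For $\cX=\Xad$, the isomorphism of Theorem \ref{lifting} is $H$-equivariant. Apply $\Hom_H(\Delta_0,-)$ and use Lemma \ref{components}.
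\end{proof}

\section{The $p$-adic $L$-function}
We finish by applying Theorem \ref{lifting} with $\fc=0$. Now $\Sigma$ is the monoid of injective affine maps $[a,b]:x\mapsto ax+b$ of $\cO_p$, and $J$ is the group of bijective ones.

\subsection{Admissible Distributions}
Let $\Cl(K,p^\infty)=\varprojlim\Cl(K,\fm)=K^\times\backslash\A_f^\times/\prod_{\mathfrak l\nmid p}\cO_{\mathfrak l}^\times$. For a modulus $\fm$, a \emph{disc of level $\fm$} is a fibre of the map to $\Cl(K,\fm)$. A \emph{chart of level $\fm$} is a map
\[
\xi_{y,m}:\cO_p\longrightarrow\Cl(K,p^\infty),\qquad x\longmapsto y(1+mx),
\]
where $y\in\Cl(K,p^\infty)$ and $m$ generates $\fm$. By \eqref{nounits}, it is a bijection onto a disc of level $\fm$, and it determines $y$ and $m$. The monoid $\Sigma$ acts by composition on the set $\Xch$ of all charts:
\begin{equation}\label{chartaction}
\xi_{y,m}[a,b]=\xi_{y',m'},\qquad y'=y(1+mb),\quad m'=ma/(1+mb).
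\end{equation}
The group $J$ permutes the charts of a given disc simply transitively.

We view $f\in\cA_2$ as the function $x\mapsto f(\sigma_1x,\sigma_2x)$ on $\cO_p$. This function determines $f$, because $(\sigma_1,\sigma_2)$ takes a $\Z_p$-basis of $\cO_p$ to a basis of $L^2$. For a chart $\xi$, let $\xi_*f$ be $f\circ\xi^{-1}$, extended by zero. Changing the chart of a disc, and subdividing a disc, give
\begin{equation}\label{relations}
\xi_*f=(\xi u)_*(f|u)\quad(u\in J),\qquad\qquad \xi_*f=\sum_{b\in\cO_p/m'}(\xi[m',b])_*(f|[m',b]),
\end{equation}
where $m'$ generates any ideal $\fm'|p^\infty$. Let $\cC_\fm=\bigoplus\xi_*\cA_2$, with one summand for each disc of level $\fm$ and with the maximum of the Gauss norms. The union of the $\cC_\fm$ is the space of locally analytic functions on $\Cl(K,p^\infty)$.

\begin{defn}
A \emph{locally analytic distribution} is a linear functional $\mu$ on $\bigcup_\fm\cC_\fm$ that has finite norm $\|\mu\|_\fm$ on each $\cC_\fm$. It is \emph{$(h_\fp)_{\fp|p}$-admissible} if there is a constant $C$ such that $\|\mu\|_\fm\leq C\prod_{\fp|p}p^{h_\fp\ord_\fp\fm}$ for every modulus $\fm$.
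\end{defn}

In terms of the radii $r_j=|\sigma_j(m)|_p$, the bound is $O(r_1^{-h_{\fp_1}}r_2^{-h_{\fp_2}})$ if $p$ splits, and $O(r_1^{-eh_\fp})$ otherwise. These are the bounds established in \cite[\S5.3, \S6.3]{Wil17}. We always take $h_\fp=v(\lambda_\fp)$, so that admissibility says that $|\lambda_\fm|_p\|\mu\|_\fm$ is bounded.

\begin{prop}\label{dictionary}
Admissible distributions $\mu$ correspond bijectively to elements $\Psi$ of $B(\Xch,\D_{k,k})^\lambda$ by the rule
\[
\Psi(\xi)(f)=\lambda_\fm\,\mu(\xi_*f)\qquad(\xi\text{ of level }\fm).
\]
\end{prop}
\begin{proof}
By the first relation in \eqref{relations}, the rule matches $J$-equivariant functions $\Psi$ with families of continuous functionals on the spaces $\cC_\fm$. By the second, such a family is compatible with the inclusions $\cC_\fm\subseteq\cC_{\fm\fm'}$ exactly when $U_{\fm'}\Psi=\lambda_{\fm'}\Psi$. Finally, $\sup_\xi\|\Psi(\xi)\|=\sup_\fm|\lambda_\fm|_p\|\mu\|_\fm$.
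\end{proof}

\subsection{Evaluating at $\{0\}-\{\infty\}$}
For $\phi\in\mathcal S_{\GL(K)}(M)$, define a function on charts by
\[
\ev(\phi)(\xi_{y,m})=\phi(\{0\}-\{\infty\})(g_{y,m}).
\]
This does not depend on the idele representing $y$: the matrix $[\alpha,0]$ fixes $0$ and $\infty$ for $\alpha\in K^\times$, and $[u,0]\in\Omega^p$ when $u$ is a unit idele trivial at $p$. In the notation of \eqref{chartaction} we have $g_{y,m}[a,b]=g_{y',m'}$. Hence $\ev(\phi)$ lies in $B(\Xch,M)$, and $\ev$ commutes with the $U_\fp$.

\subsection{Constructing the $p$-adic $L$-function}
A critical Grossencharacter $\psi$ of infinity type $(q,r)$ gives a character of $\Cl(K,p^\infty)$ by
\[
\pfin(y)=\psi(y)\,\sigma_1(y_p)^q\sigma_2(y_p)^r\qquad(y\in\A_f^\times).
\]
If its conductor divides the level of $\xi_{y,m}$, then
\begin{equation}\label{onchart}
\pfin\circ\xi_{y,m}=\pfin(y)\,(1+m_1x_1)^q(1+m_2x_2)^r=\psi(y)\cdot(x_1^qx_2^r)\big|(g_{y,m})_p .
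\end{equation}

\begin{thm}\label{main}
Let $K$ be an imaginary quadratic field, $p$ a prime and $\fn$ an ideal divisible by $p$. Let $\Phi$ be a cusp form of weight $(k,k)$ and level $\Omega_1(\fn)$, with $U_\fp\Phi=\lambda_\fp\Phi$ and $v(\lambda_\fp)<(k+1)/e$ for all $\fp|p$. Then there is a unique $(v(\lambda_\fp))_{\fp|p}$-admissible locally analytic distribution $\mu_p$ on $\Cl(K,p^\infty)$, with values in $\C_p$, such that
\[
\mu_p(\pfin)=\frac{(-1)^{k+q+r}Dw\,\tau(\psi^{-1})}{2\lambda_\ff}\prod_{\fp|p,\ \fp\nmid\ff}\Big(1-\frac1{\lambda_\fp\psi(\fp)}\Big)\,\Lambda(\Phi,\psi)
\]
for every Grossencharacter $\psi$ of conductor $\ff|p^\infty$ and infinity type $0\leq(q,r)\leq(k,k)$.
\end{thm}
\begin{proof}
Proposition \ref{dictionary} and Theorem \ref{lifting} identify the admissible distributions with $B(\Xch,V_{k,k}^*)^\lambda$. Let $\mu_p$ be the distribution corresponding to $\ev(\phi_\Phi)$. Given $\psi$, choose a modulus $\fm$ divisible by $\ff$, and sum over the discs of level $\fm$. By \eqref{onchart} and \eqref{symbol},
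\[
\mu_p(\pfin)=\frac1{\lambda_\fm}\sum_y\ev(\phi_\Phi)(\xi_{y,m})(\pfin\circ\xi_{y,m})=\frac{2w}{\lambda_\fm}\sum_y\psi(y)\int_\infty^0\omega(g_{y,m},x_1^qx_2^r).
\]
Proposition \ref{integral} now gives the interpolation formula.

For uniqueness, let $\mu$ be admissible and zero on $\pfin$ for all critical $\psi$. Fix a modulus $\fm$ and $0\leq q,r\leq k$. By \eqref{nounits}, the character $z^q\bar z^r$ of $\C^\times$ extends to a character of $K^\times\C^\times\widehat\cO_\fm^\times$ that is trivial on $K^\times\widehat\cO_\fm^\times$. As this subgroup is open and of finite index in $\A^\times$, the character extends further to a Grossencharacter $\psi$. Twist $\psi$ by all characters of $\Cl(K,\fm)$. By orthogonality, $\mu$ kills the restriction of $\pfin$ to each disc of level $\fm$. The polynomials $(1+m_1x_1)^q(1+m_2x_2)^r$ span $V_{k,k}$, so by \eqref{onchart} the image of $\mu$ in $B(\Xch,V_{k,k}^*)$ is zero. Hence $\mu=0$.
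\end{proof}

\begin{rems}
(i) Let $\Psi_\Phi$ be the overconvergent eigenlift of $\phi_\Phi$ given by Corollary \ref{control}. Since $\ev$ commutes with $\rho$, the eigenfunction attached to $\mu_p$ is $\ev(\Psi_\Phi)$. So $\mu_p$ is obtained by evaluating $\Psi_\Phi$ at $\{0\}-\{\infty\}$, as in \cite{Wil17}. The formula there also displays a ratio $\psi(x_\ff)/\psi_\ff(x_\ff)$, with $x_\ff$ an idele generating $\ff$. This ratio is $1$, because $\psi$ is unramified outside $\ff$.

(ii) No period was needed in the construction. Suppose that $\phi_\Phi/\Omega_\Phi$ is defined over a finite extension $L$ of $\Q_p$ for some $\Omega_\Phi\in\C^\times$, as holds for newforms and their $p$-stabilisations \cite[\S8]{Hid94}. Then Theorem \ref{lifting}, applied over $L$, shows that $\mu_p/\Omega_\Phi$ is defined over $L$ as well.
\end{rems}

\end{document}
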